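\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ejem}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cQ{\mathcal Q}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\eps{\varepsilon}
\newcommand\YM{\mathrm{YM}}
\newcommand\SD{\mathrm{SD}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator\Dom{Dom}
\DeclareMathOperator\Ind{Ind}
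\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\tr{tr}

\title{Self-dual representations of Yang-Mills algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the self-dual representations of the Yang-Mills algebra $\YM(4)$ in Hilbert space.
We prove that the Nahm transform is an involution on a class of modules which contains all
$*$-representations of the self-duality algebra, once flat summands are removed.
This holds for every closed group of translations and needs no condition at infinity.
We use it to show that the construction of Nekrasov and Schwarz is complete:
every noncommutative instanton of finite action comes from a finite dimensional solution of the deformed ADHM equations.
\end{abstract}

\section{Introduction}

This article is about the representations of Yang-Mills algebras by symmetric operators in Hilbert space.
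We treat the self-dual ones, with the purpose of accounting for all of them.

The Yang-Mills algebra $\YM(n)$ of A. Connes and M. Dubois-Violette \cite{CD} has generators $Y_1,\dots,Y_n$ and relations
\[ \sum_{i=1}^n [Y_i,[Y_i,Y_j]]=0, \qquad j=1,\dots,n. \]
E. Herscovich and A. Solotar \cite{HS} proved that for $n\geq3$ it maps onto every Weyl algebra.
They showed that the resulting modules separate its points, but do not exhaust its representations.
For $n\geq 4$ it even maps onto a free algebra on two generators \cite{He}, so no purely algebraic classification can be expected.

The question coming from physics, raised by N. Nekrasov \cite{Ne}, concerns Hermitian generators, and its central case is the following.
We call a skew array $(F_{ij})_{1\leq i,j\leq4}$ \emph{self-dual} if
\begin{equation}\label{eq:sd}
F_{12}+F_{34}=F_{13}-F_{24}=F_{14}+F_{23}=0
\end{equation}
(this fixes an orientation).
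Let $\theta$ be a real skew $4\times4$ matrix.
If $F_{ij}=[Y_i,Y_j]-i\theta_{ij}$ is self-dual, the Jacobi identity gives the relations of $\YM(4)$.
For $\theta=0$ one obtains the \emph{self-duality algebra} $\SD$ of \cite{CD}.
For invertible $\theta$ the solutions are the instantons on noncommutative $\RR^4$.
The vacuum $F=0$ is then the Schr\"odinger representation of the Weyl algebra $A_2(\CC)$.

We work with \emph{modules} in the sense of Definition \ref{def:module}.
They consist of four symmetric operators whose commutators satisfy \eqref{eq:sd} up to a positive source term.
Every $*$-representation of $\SD$ gives a module with zero source, and the finite dimensional modules are the ADHM data.
A module is \emph{pure} if it has no flat summand.
Given a closed subgroup $\Lambda\subset\RR^4$, a \emph{$\Lambda$-module} is a module on which the translations by $\Lambda$ are implemented by unitary operators.
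Put $\Lambda^\perp=\{p: p\cdot\Lambda\subset2\pi\mathbb Z\}$.
The covariant derivatives of any $\Lambda^\perp$-invariant instanton form a $\Lambda$-module, whatever its growth.
We prove two theorems.

\begin{teo}\label{teo:A}
For every closed subgroup $\Lambda\subset\RR^4$, the Nahm transform is a bijection from the isomorphism classes of pure $\Lambda$-modules
to those of pure $\Lambda^\perp$-modules. Its inverse is the Nahm transform for $\Lambda^\perp$.
\end{teo}

\begin{teo}\label{teo:B}
Let $\theta$ be invertible.
Let $Y_1,\dots,Y_4$ be symmetric operators on a common dense invariant domain on which $\sum Y_j^2$ is essentially self-adjoint.
Suppose that the operators $F_{ij}=[Y_i,Y_j]-i\theta_{ij}$ are Hilbert-Schmidt and satisfy \eqref{eq:sd}.
Then this representation of $\YM(4)$ is obtained by the construction of Nekrasov and Schwarz \cite{NS}
from a solution of the deformed ADHM equations on a finite dimensional space.
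\end{teo}

The precise statements are Theorems \ref{teo:nahm} and \ref{teo:ns}.

That invariant instantons should correspond to instantons invariant under the dual group is an old principle,
which grew out of \cite{ADHM}, the work of W. Nahm, and \cite{CG}.
It has been established one group at a time, under hypotheses on the energy or on the behaviour at infinity
(cf. \cite{Hi,BvB,Moc} and the survey \cite{Ja}).
The closest work with infinite dimensional data is due to Y. Li \cite{Li}.
He attaches bounded solutions of \eqref{eq:sd} to the instantons on a smoothly bounded ball and recovers the connection from them (see also \cite{Wa}).
As for Theorem \ref{teo:B}, completeness was argued in \cite[Sec.~4.1]{Ne}, assuming prescribed asymptotics for the $Y_j$ and for the zero modes of the Dirac operator
(see also \cite{HN}). An algebro-geometric counterpart is proved in \cite{KKO}.
We know of no earlier proof from finiteness of the action alone.
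In the commutative case that step is supplied by Uhlenbeck's removable singularity theorem.

The difficulty in both theorems is that the Laplacian $\sum(X_j-y_j)^2$ of a module may fail to be invertible for every $y\in\RR^4$.
We add a constant $\eps^2$ to it. This produces a smooth instanton of possibly infinite rank, to which the classical identities of \cite{CFGT,CG} apply.
As $\eps\to0$ the energy forms converge in the sense of Mosco \cite{Mos}, while the covariant derivatives converge only weakly.
The energy lost in the limit is the source term of the transformed module, and keeping it makes the transform invertible.

Section \ref{sec:gen} introduces modules and disposes of the flat ones.
In Section \ref{sec:hat} we construct a module $\hat M$ from any module $M$, and we prove a Plancherel theorem and a completeness theorem for it.
Section \ref{sec:main} contains the proofs of the two theorems and the consequence for bounded representations of $\SD$.

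Hilbert spaces are complex and, apart from one ultrapower, separable.
Inner products are linear in the second variable, and indices run from $1$ to $4$.
An operator or a form on one factor of a tensor product is extended to the product without change of notation.
We write $\Delta=\sum\partial_j^2$, and $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

\section{Generalities and flat modules}\label{sec:gen}

Let $S=\CC^2$ and
\[
e_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
e_2=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
e_3=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
e_4=\begin{pmatrix}0&i\\i&0\end{pmatrix}.
\]
Put $e(y)=\sum y_je_j$. For $m\in\End S$ we have
\begin{equation}\label{eq:quat}
e_i^*e_j+e_j^*e_i=e_ie_j^*+e_je_i^*=2\delta_{ij},\qquad
\sum_j e_jme_j^*=2\tr m,\qquad \sum_j e_je_k^*e_j=-2e_k .
\end{equation}
Condition \eqref{eq:sd} is equivalent to $\sum_{i<j}e_i^*e_j\otimes F_{ij}=0$, and the array $e_ie_j^*-e_je_i^*$ satisfies it.

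\begin{defi}\label{def:module}
A \emph{module} $M=(H,t,X)$ consists of a Hilbert space $H$, a closed nonnegative form $t$ with dense domain $\cD$,
and symmetric operators $X_j:\cD\to H$ such that
\begin{equation}\label{eq:module}
\Big\|\sum_j (e_j\otimes X_j)w\Big\|^2\leq t(w),\qquad w\in S\otimes\cD .
\end{equation}
The right side minus the left side is the \emph{source} of $M$.
\end{defi}

Taking $w=s\otimes h$ and summing over an orthonormal basis of $S$ gives $\sum\|X_jh\|^2\leq t(h)$.
For $y\in\RR^4$ put
\[ t_y(h)=t(h)-2\sum_j y_j\ip h{X_jh}+|y|^2\|h\|^2,\qquad A_y=\sum_j e_j\otimes(X_j-y_j). \]
By \eqref{eq:quat}, $M-y=(H,t_y,X-y)$ is a module with the same domain and the same source.
Let $T_y$ be the self-adjoint operator of $t_y$, and let $T=T_0$.
Then $T_y=T-2y\cdot X+|y|^2$ on $\Dom T$.
The \emph{Green forms} of $M$ are
\begin{equation}\label{eq:green}
g_y(h)=\sup_{k\in\cD}\big(2\operatorname{Re}\ip hk-t_y(k)\big)=\sup_{\eps>0}\ip h{(T_y+\eps^2)^{-1}h}\in[0,\infty].
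\end{equation}
They determine the forms $t_y$, and hence $M$.

Let $\cV$ be the Hausdorff completion of $S\otimes\cD$ for the source, and let $w\mapsto[w]$ be the canonical map. Put
\[ \cW=(S\otimes H)\oplus\cV,\qquad \alpha_yw=(A_yw,[w]), \]
so that $\|\alpha_yw\|^2=t_y(w)$. Let $b:S\otimes H\to\cW$ be the inclusion.
We denote by $E_y\subset\cW$ the orthogonal complement of the range of $\alpha_y$, and by $\Pi_y$ the projection onto it.
When necessary we write $\cW(M)$ and $E_y(M)$. Since the vectors $[w]$ are dense in $\cV$,
\begin{equation}\label{eq:EV}
E_y\cap\cV=0 .
\end{equation}

A \emph{morphism} of modules is a bounded operator which intertwines the resolvents $(T_y+1)^{-1}$ for all $y$.
An \emph{isomorphism} is a unitary morphism.
The adjoint of a morphism is a morphism.
By polar decomposition, a nonzero morphism therefore yields an isomorphism between nonzero direct summands.

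\begin{defi}
A \emph{$\Lambda$-module} is a module $M$ with a strongly continuous unitary representation $u$ of $\Lambda$
such that each $u_\lambda$ is an isomorphism from $M+\lambda$ onto $M$.
\end{defi}

In particular $X_ju_\lambda=u_\lambda(X_j+\lambda_j)$.
The action on $\cD$ is weakly continuous for the form norm, and $t(u_\lambda h)$ is continuous in $\lambda$, so the action on $\cD$ is strongly continuous.
It induces a strongly continuous unitary action on $\cW$, for which $u_\lambda E_y=E_{y+\lambda}$.
If $\Lambda=\RR^4$ we write $u_p=e^{ip\cdot x}$, on $H$ and on $\cW$, and we call $x=(x_1,\dots,x_4)$ the \emph{position operator}.

\begin{ejem}\label{ej:modules}
(i) Given a $*$-representation of $\SD$ on a dense invariant domain, let $t$ be the closure of the form $\sum\|X_jh\|^2$.
This is a module with zero source.

(ii) A finite dimensional module is the same as four Hermitian matrices $X_j$ and a surjection $Q:S\otimes H\to\cV$
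such that $A_0^*A_0+Q^*Q\in1\otimes\End H$. These are the ADHM equations.

(iii) Take a Hermitian bundle over an open subset of $\RR^4$, a unitary connection $\nabla$ and a Hermitian endomorphism $U$,
all invariant under $\Lambda^\perp$, with
\[ 1\otimes U+\sum_{i<j}e_i^*e_j\otimes[\nabla_i,\nabla_j]\geq0 . \]
Let $H$ consist of the invariant sections which are square integrable modulo $\Lambda^\perp$.
Let $X_j=-i\nabla_j$, and let $t$ be the Friedrichs form of $\nabla^*\nabla+U$.
Multiplication by $e^{i\lambda\cdot x}$ makes this a $\Lambda$-module.
For an instanton we may take $U=0$. Then $E_y$ is the space of $L^2$ solutions of the Dirac equation twisted by the flat connection $y$.
\end{ejem}

A module is \emph{flat} if $T=\sum X_j^2$, where the $X_j$ are restrictions of strongly commuting self-adjoint operators.
It is \emph{pure} if it has no nonzero flat summand.

\begin{lema}\label{lema:flat}
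Every morphism from a pure module to a flat one is zero.
Every module is uniquely the direct sum of a flat and a pure module.
If $M$ is flat, then $E_y=0$ for all but countably many $y$.
\end{lema}
\begin{proof}
The functions $(|x-y|^2+1)^{-1}$ generate $C_0(\RR^4)$, so summands of flat modules are flat. This gives the first assertion.
The sum of a maximal orthogonal family of flat summands is flat and has a pure complement.
The decomposition is unique by the first assertion.
In a flat module, $E_y$ is the tensor product of $S$ with the joint eigenspace of $X$ at $y$.
\end{proof}

\section{The module $\hat M$}\label{sec:hat}

We fix a module $M$ and begin with its regularization.
For $\eps>0$ and $x\in\RR^4$ put $\cW'=\cW\oplus(S\otimes H)$ and
\[ \alpha:S\otimes\cD\to\cW',\qquad \alpha w=(\alpha_xw,\eps w). \]
We use the inclusions $\cD\subset H\subset\cD^*$, where $\cD^*$ is the antidual of $\cD$ for the form norm.
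Thus $L_j=X_j-x_j$ is bounded from $\cD$ to $H$ and from $H$ to $\cD^*$.
We have $\alpha^*\alpha=1\otimes(T_x+\eps^2)$. The operators
\[ R=R_\eps(x)=(T_x+\eps^2)^{-1}:\cD^*\to\cD,\qquad P=P^\eps_x=1-\alpha R\alpha^*,\qquad \beta=Pb \]
depend smoothly on $x$ in norm.
The ranges of the projections $P$ form a Hilbert bundle $E^\eps$ over $\RR^4$, with connection $\nabla_j=P\partial_j$.
Put $q_\eps(\varphi)=\sum\|\nabla_j\varphi\|^2_{L^2}$ and $D=\sum e_j\otimes\nabla_j$.
A \emph{test section} is a smooth section with compact support.

We identify $S\otimes E^\eps_x$ with $\Hom(S,E^\eps_x)$ by sending $s'\otimes v$ to the map $s\mapsto\det(s,s')v$.
The action of $e_j$ on $S$ then becomes composition on the right with $e_j^*$.
For $h\in H$ we define sections of $S\otimes E^\eps$ by
\[ \varphi^\eps_h(x)(s)=\frac1{4\pi}\,\beta(s\otimes h),\qquad \psi^\eps_h(x)(s)=\frac1\pi\,\beta(s\otimes Rh). \]
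Let $\Gamma$ be convolution with the fundamental solution $n(z)=(4\pi^2|z|^2)^{-1}$ of $-\Delta$.
In finite dimension the identities of the next lemma are classical (cf. \cite{CFGT,CG}).

\begin{lema}\label{lema:id}
\begin{itemize}
\item[(i)] The curvature of $E^\eps$ is self-dual. Hence $\|D\chi\|^2=q_\eps(\chi)$ for every test section $\chi$ of $S\otimes E^\eps$.
\item[(ii)] $D^*\psi_h^\eps=0$ and $\nabla^*\nabla\varphi^\eps_h=\psi^\eps_h$.
\item[(iii)] If $h\in\cD$, then $\psi^\eps_{X_jh}-x_j\psi^\eps_h=D(e_j^*\varphi^\eps_h)$. If $h\in\Dom T$ and $z=x-y$, then
\[ \psi^\eps_{T_yh}+\eps^2\psi_h^\eps-|z|^2\psi^\eps_h=4\varphi^\eps_h+2\sum_jz_jD(e_j^*\varphi^\eps_h). \]
\item[(iv)] $-\Delta\ip h{Rh}=4\pi^2|\psi^\eps_h|^2$.
\item[(v)] $\nabla^*\nabla(P\Gamma\sigma)=\sigma$ for every test section $\sigma$ of $E^\eps$.
\end{itemize}
\end{lema}
\begin{proof}
Write $A=A_x$. Since $\partial_j\alpha=-be_j$, $P\alpha=0$ and $R$ commutes with $e_j$, we have
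\[ \partial_jR=2RL_jR,\qquad \nabla_jP=P\partial_jP=\beta Re_j\alpha^*,\qquad \nabla_j\beta=\beta Re_jA^* . \]
The curvature is $P[\partial_iP,\partial_jP]P=\beta(e_ie_j^*-e_je_i^*)R\beta^*$, which proves (i).
By \eqref{eq:quat},
\begin{equation}\label{eq:lap}
\sum_j\nabla_j(\beta R)e_j=\beta R\Big(\sum_je_jA^*e_j+2A\Big)R=0,
\qquad\text{so}\qquad \sum_j\nabla_j\nabla_jP=-4\beta Rb^* .
\end{equation}
These two formulas give (ii).
Again by \eqref{eq:quat}, $\sum_k(\nabla_k\beta)e_je_k^*=4\beta RL_j$, which is the first identity of (iii).
The second follows from the first, together with $T_y=T_x+2\sum z_jL_j+|z|^2$ and $R(T_x+\eps^2)h=h$.

For (iv), we compute $-\Delta R=8R(1-\sum L_jRL_j)R$.
The partial trace over $S$ of $\beta^*\beta=1-ARA^*$ is $2(1-\sum L_jRL_j)$.

For (v), put $f=\Gamma\sigma$.
Since $\sigma(y)\in E^\eps_y$, the operator $\alpha^*$ at the point $x$ sends $\sigma(y)$ to $-e(x-y)^*b^*\sigma(y)$.
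Moreover $e(\partial n(z))e(z)^*=-2n(z)$. Hence $\sum e_j\alpha^*\partial_jf=2b^*f$, and \eqref{eq:lap} gives
\[ \sum_j\nabla_j\nabla_j(Pf)=P\Delta f+2\beta R\sum_je_j\alpha^*\partial_jf-4\beta Rb^*f=-\sigma. \qedhere \]
\end{proof}

\begin{lema}\label{lema:pot}
For every $h\in H$ we have $\|\psi^\eps_h\|_{L^2}=\|h\|$ and
\begin{equation}\label{eq:pot}
\ip h{R_\eps(y)h}=\int\frac{|\psi^\eps_h(x)|^2}{|x-y|^2}\,dx .
\end{equation}
If $h\in\cD$ is a unit vector and $m_r(x)=\min(1,r^2/|x|^2)$, then
\begin{equation}\label{eq:tight}
\int(1-m_r)|\psi^\eps_h|^2\leq\frac{t(h)+\eps^2}{r^2}.
\end{equation}
\end{lema}
\begin{proof}
Let $y=r\omega$ with $|\omega|=1$. For $h,k\in\cD$ we have
\[ r\ip hk=\ip{\omega\cdot Xh}k-\ip h{\omega\cdot(X-y)k},\qquad \|\omega\cdot(X-y)k\|^2\leq t_y(k). \]
Taking the supremum over all $k$ with $t_y(k)+\eps^2\|k\|^2\leq1$, we obtain
\[ r\|R_\eps(y)^{1/2}h\|\leq\|R_\eps(y)^{1/2}\,\omega\cdot Xh\|+\|h\| . \]
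As $\|R_\eps(y)\|\leq\eps^{-2}$, this shows first that $R_\eps(y)^{1/2}\to0$ strongly as $y\to\infty$.
It then shows that $\limsup|y|^2\ip h{R_\eps(y)h}\leq\|h\|^2$ for $h\in\cD$.
A superharmonic function which tends to zero is the potential of its Riesz measure, so Lemma \ref{lema:id}(iv) gives \eqref{eq:pot}.

Let $h\in\cD$ be a unit vector.
By \eqref{eq:pot}, $\int m_r|\psi_h^\eps|^2$ is $r^2$ times the mean of $\ip h{R_\eps(y)h}$ over the sphere $|y|=r$.
Since $\ip h{R_\eps(y)h}\geq(t_y(h)+\eps^2)^{-1}$, Jensen's inequality bounds it below by $r^2/(t(h)+r^2+\eps^2)$.
Letting $r\to\infty$ gives $\|\psi^\eps_h\|=1$, and \eqref{eq:tight} follows.
The isometry extends to $H$ because $\psi_h^\eps(x)$ is continuous in $h$.
\end{proof}

It follows from \eqref{eq:green} that, in any module, the function $y\mapsto g_y(h)$ is superharmonic or identically infinite.

Let $\dot H^1(\cW)$ be the completion of $C_c^\infty(\RR^4;\cW)$ for the norm $\|\partial f\|_{L^2}$.
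By Hardy's inequality it embeds continuously in $L^2_{\rm loc}$.

\begin{lema}\label{lema:lift}
Every test section $\varphi$ of $E^\eps$ can be written as $Pf$, with $f\in\dot H^1(\cW')$ and $\|\partial f\|^2=q_\eps(\varphi)$.
For every $f'\in C_c^\infty(\RR^4;\cW')$ we have $q_\eps(Pf')\leq\|\partial f'\|^2$.
\end{lema}
\begin{proof}
Put $f=\Gamma\nabla^*\nabla\varphi$.
By Lemma \ref{lema:id}(v), $\ip\varphi\sigma=\ip{\nabla^*\nabla\varphi}{\Gamma\sigma}=\ip f\sigma$ for all test sections $\sigma$, so $Pf=\varphi$.
Then $\|\partial f\|^2=\ip{\nabla^*\nabla\varphi}f=q_\eps(\varphi)$.
If $\varphi=Pf'$, then $q_\eps(\varphi)=\ip{\nabla^*\nabla\varphi}{f'}=\ip{\partial f}{\partial f'}\leq q_\eps(\varphi)^{1/2}\|\partial f'\|$.
\end{proof}

We now let $\eps$ tend to zero.
The polar decomposition of $\alpha_x$ and the spectral theorem for $T_x$ give
\begin{equation}\label{eq:conv}
P^\eps_xv\to\Pi_xv,\qquad v\in\cW,\ x\in\RR^4 .
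\end{equation}
In particular $\Pi_x$ is measurable in $x$. Define
\[ \cE=\{\varphi\in L^2(\RR^4;\cW):\varphi(x)\in E_x\ \text{a.e.}\},\qquad
q(\varphi)=\min\{\|\partial f\|^2: f\in\dot H^1(\cW),\ \Pi f=\varphi\}. \]
Let $\cQ\subset\cE$ be the set of those $\varphi$ which have such a lift $f$.
The form $q$ is lower semicontinuous by weak compactness, so it is closed.
Cutting off and mollifying a minimal lift $f$ of $\varphi$, we find $f'\in C_c^\infty(\RR^4;\cW)$
with $\partial f'$ as close as we wish to $\partial f$, and $\Pi f'$ to $\varphi$, in $L^2$.
So the sections $\Pi f'$ are dense in $\cE$ and form a core for $q$.

From now on $\eps$ runs through the numbers $1/m$, and limits are taken along a fixed free ultrafilter.
A sequence of test sections $\varphi_\eps$ of $E^\eps$ is \emph{admissible} if $q_\eps(\varphi_\eps)$ is bounded
and $\varphi_\eps$ converges in $L^2(\RR^4;\cW')$ to some $\varphi\in\cE$.
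It is \emph{good} if moreover $\lim q_\eps(\varphi_\eps)=q(\varphi)$.

\begin{lema}\label{lema:good}
\begin{itemize}
\item[(i)] The limit $\varphi$ of an admissible sequence lies in $\cQ$, and $q(\varphi)\leq\lim q_\eps(\varphi_\eps)$.
Every element of $\cQ$ is the limit of a good sequence.
\item[(ii)] An admissible sequence $\varphi_\eps$ is good if and only if $q_\eps(\varphi_\eps,\zeta_\eps)\to0$ for every admissible $\zeta_\eps$ with limit zero.
In particular, it is good if $\nabla^*\nabla\varphi_\eps$ is bounded in $L^2$.
\item[(iii)] For an admissible sequence, the projection onto $\cE$ of the weak limit of $\nabla_j\varphi_\eps$ depends only on $\varphi$.
We call it $\nabla_j\varphi$. The operator $\nabla_j:\cQ\to\cE$ is skew-symmetric.
\item[(iv)] Let $\rho$ be a smooth bounded function with bounded gradient. If $\varphi_\eps$ is good, so is $\rho\varphi_\eps$,
and $\nabla_j(\rho\varphi)=\rho\nabla_j\varphi+(\partial_j\rho)\varphi$.
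\end{itemize}
\end{lema}
\begin{proof}
(i) Let $f_\eps$ be the lifts given by Lemma \ref{lema:lift}, and let $f$ be their weak limit in $\dot H^1(\cW')$.
For $\sigma\in\cE$ of compact support, \eqref{eq:conv} gives $\ip\sigma{\varphi_\eps}=\ip{P^\eps\sigma}{f_\eps}\to\ip\sigma f$.
So the $\cW$-component of $f$ is a lift of $\varphi$, and the inequality follows.
For the existence, take the sequences $P^\eps f'$ with $f'$ as above, and apply Lemma \ref{lema:lift} and a diagonal argument.

(ii) If $\varphi_\eps$ is good, apply (i) to $\varphi_\eps+c\zeta_\eps$ for all $c\in\CC$.
Conversely, suppose that the condition holds. Let $\varphi'_\eps$ be a good sequence with the same limit, and put $\zeta_\eps=\varphi_\eps-\varphi'_\eps$.
Then $q_\eps(\zeta_\eps)=q_\eps(\varphi_\eps,\zeta_\eps)-q_\eps(\varphi'_\eps,\zeta_\eps)\to0$, so $\varphi_\eps$ is good.
This also shows that good sequences form a vector space, and that two of them with the same limit differ by a sequence whose energy tends to zero.

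(iii) If $\chi_\eps\to\chi$ is admissible, then $\lim\ip\chi{\nabla_j\varphi_\eps}=-\lim\ip{\nabla_j\chi_\eps}\varphi$.
Both assertions follow, since $\cQ$ is dense in $\cE$.

(iv) If $\zeta_\eps\to0$ is admissible, then
\[ q_\eps(\rho\varphi_\eps,\zeta_\eps)=q_\eps(\varphi_\eps,\bar\rho\zeta_\eps)+\sum_j\ip{(\partial_j\rho)\varphi_\eps}{\nabla_j\zeta_\eps}
-\sum_j\ip{\nabla_j\varphi_\eps}{(\partial_j\bar\rho)\zeta_\eps}. \]
The first term tends to zero by (ii), the second by (iii), and the third because $\zeta_\eps\to0$.
The Leibniz rule passes to the limit.
\end{proof}

\begin{prop}\label{prop:hat}
The triple $\hat M=(\cE,q,-i\nabla)$ is an $\RR^4$-module, whose position operator is multiplication by $x$.
Its Green form at $0$ is $\sigma\mapsto\|(-\Delta)^{-1/2}\sigma\|^2$, where $\sigma\in\cE$ is regarded as a $\cW$-valued function.

On the open set where $T_x$ is invertible, $E$ is a smooth bundle and the connection $\Pi\partial_j$ is self-dual.
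On its test sections, $\nabla_j=\Pi\partial_j$ and $q(\varphi)=\sum\|\nabla_j\varphi\|^2$.
\end{prop}
\begin{proof}
Inequality \eqref{eq:module} follows from Lemma \ref{lema:id}(i), applied to a good sequence, and the weak lower semicontinuity of the norm.
Lemma \ref{lema:good}(iv) gives
\[ q(e^{ip\cdot x}\varphi)=q(\varphi)+2\sum_j p_j\ip\varphi{-i\nabla_j\varphi}+|p|^2\|\varphi\|^2 . \]
Together with the Leibniz rule, this makes $\hat M$ an $\RR^4$-module.
It also shows that $\nabla$ is determined by $q$, so it does not depend on the ultrafilter.
By \eqref{eq:green} and the description of the core, the Green form at $0$ is the supremum of
$2\operatorname{Re}\ip\sigma f-\|\partial f\|^2$ over $f\in C_c^\infty(\RR^4;\cW)$, as claimed.

Where $T_x$ is invertible, $P^\eps_x$ is smooth in $(x,\eps)$ up to $\eps=0$, with $P^0_x=\Pi_x\oplus1$.
If $\varphi$ is a test section over this set, then $P^\eps\varphi\to\varphi$ in $C^\infty$, and this sequence is good by Lemma \ref{lema:good}(ii).
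\end{proof}

Thus $\hat M$ is given by the usual ADHM construction wherever that construction is defined.
The next theorem recovers $M$ from $\hat M$.

\begin{teo}\label{teo:rec}
Let $M$ be pure, and let $x$ be the position operator on $\cK=\cW(\hat M)$.
There is a unitary operator $J$ from $H$ onto $E_0(\hat M)\subset\cK$ with the following properties.
\begin{itemize}
\item[(a)] $g_y(h)=\big\||x-y|^{-1}Jh\big\|^2$ for all $h\in H$ and $y\in\RR^4$.
\item[(b)] $J\cD\subset\Dom|x|^{1/2}$, and $\ip{h'}{X_jh}=\ip{Jh'}{x_jJh}$ in the sense of forms, for $h,h'\in\cD$.
\item[(c)] If $u$ is an isomorphism from $M+a$ onto $M$, then $(\tau\varphi)(x)=u\varphi(x-a)$ is an automorphism of $\hat M$, and $Ju=\tau J$.
\end{itemize}
\end{teo}
\begin{proof}
\emph{Step 1. An ambient space.}
Let $\cL$ be the Hilbert space ultrapower of $L^2(\RR^4;S\otimes\cW')$.
It contains $S\otimes\cE$ as constant sequences, and bounded continuous functions act on it by multiplication.
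For $\chi\in S\otimes\cQ$, let $\mathbf D\chi\in\cL$ be the class of $(D\chi_\eps)$, where $\chi_\eps$ is a good sequence with limit $\chi$.
By Lemmas \ref{lema:id}(i) and \ref{lema:good}, $\mathbf D$ is well defined and linear, and $\|\mathbf D\chi\|^2=q(\chi)$.
The projection of $\mathbf D\chi$ onto $S\otimes\cE$ is $\sum e_j\nabla_j\chi$.
We may therefore identify $\cK$ with the closed span of $S\otimes\cE$ and the range of $\mathbf D$,
in such a way that $-i\mathbf D$ is the operator $\alpha_0$ of $\hat M$.

For $\rho$ as in Lemma \ref{lema:good}(iv) we have $\rho\mathbf D\chi=\mathbf D(\rho\chi)-e(\partial\rho)\chi$.
Hence $\cK$ reduces the multiplication operators, and multiplication by $e^{ip\cdot x}$ is the given action of $\RR^4$ on $\cK$.
Let $\cL_0$ be the closure of $C_c(\RR^4)\cL$. The multiplication operators on $\cL_0$ are given by a spectral measure on $\RR^4$.
The sections of compact support form a core for $q$, so $\cK\subset\cL_0$.

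\emph{Step 2. The isometry.}
Let $Jh\in\cL$ be the class of $(\psi^\eps_h)$.
By Lemma \ref{lema:pot}, $J$ is an isometry into $\cL_0$.
By Lemma \ref{lema:id}(ii), its range is orthogonal to that of $\mathbf D$.

By \eqref{eq:conv}, $\varphi_h^\eps$ converges pointwise and boundedly to the section $\varphi_h(x)(s)=\Pi_xb(s\otimes h)/4\pi$.
For real $\rho\in C_c^\infty(\RR^4)$, integration by parts gives
\[ q_\eps(\rho\varphi^\eps_h)=\operatorname{Re}\ip{\rho^2\varphi^\eps_h}{\psi^\eps_h}+\big\||\partial\rho|\,\varphi^\eps_h\big\|^2 . \]
So $\nabla\varphi^\eps_h$ is bounded in $L^2_{\rm loc}$, and $\nabla^*\nabla(\rho\varphi^\eps_h)$ is bounded in $L^2$.
Thus $\rho\varphi^\eps_h$ is a good sequence.
Multiplying the identities of Lemma \ref{lema:id}(iii) by $\rho$, we obtain in $\cL$
\begin{align}
\rho JX_jh-\rho x_jJh&=\mathbf D(\rho e_j^*\varphi_h)-e(\partial\rho)e_j^*\varphi_h, && h\in\cD,\label{eq:first}\\
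\rho JT_yh-\rho|z|^2Jh&=2\mathbf D(\rho e(z)^*\varphi_h)-4\rho\varphi_h-2e(\partial\rho)e(z)^*\varphi_h, && h\in\Dom T,\label{eq:second}
\end{align}
where $z=x-y$.

Let $J^\perp$ be the component of $J$ in $\cL_0\ominus\cK$.
The right side of \eqref{eq:second} lies in $\cK$. As $\rho$ is arbitrary, $J^\perp T_yh=|x-y|^2J^\perp h$.
Hence $J^\perp$ is a morphism from $M$ to the flat module defined by $x$ on the reducing subspace generated by its range.
By Lemma \ref{lema:flat}, $J^\perp=0$. Therefore $J$ is an isometry from $H$ into $E_0(\hat M)$.

\emph{Step 3. Properties} (a)--(c).
Integrate \eqref{eq:pot} against a nonnegative test function of $y$ and pass to the limit.
This gives (a) for almost every $y$. Both sides are superharmonic in $y$, so (a) holds for every $y$.

The inclusion in (b) follows from \eqref{eq:tight}.
Fix $\rho_1\in C_c^\infty(\RR^4)$ equal to $1$ on the unit ball, and put $\rho_r(x)=\rho_1(x/r)$.
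For $w\in S\otimes\cD$ we have $\Pi_xb\,e(x)w=\Pi_x\alpha_0w$, so $|\varphi_h(x)|\leq C/|x|$ when $h\in\cD$.
Hence $e(\partial\rho_r)e_j^*\varphi_h$ is bounded in $L^2$ and tends weakly to zero as $r\to\infty$.
Pairing \eqref{eq:first} for $\rho=\rho_r$ with $Jh'$ proves (b).

In (c), $\tau$ preserves $q$ and commutes with each $e^{ip\cdot x}$ up to a scalar, so it is an automorphism.
The same formula maps good sequences to good sequences, and it maps $\psi^\eps_h$ to $\psi^\eps_{uh}$.

\emph{Step 4. Completeness.}
Let $k\in E_0(\hat M)$ be orthogonal to $JH$, and let $\kappa$ be its component in $S\otimes\cE$. We must show that $k=0$.

The Newtonian potential of a finite measure is locally integrable, so $\||z|^{-1}k\|<\infty$ for almost every $y$.
Fix such a $y$, take $h\in\Dom T$, and put $\gamma=(|z|^2+\delta^2)^{-1}$ with $\delta>0$.
We pair \eqref{eq:second} for $\rho=\rho_r\gamma$ with $k$, and let $r\to\infty$.
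The term containing $\partial\rho_r$ is bounded in $L^2$ and supported in $|x|\geq r$, so it disappears.
Since $|z|^2\gamma=1-\delta^2\gamma$ and $-4\gamma-2e(\partial\gamma)e(z)^*=-4\delta^2\gamma^2$, we are left with
\[ \ip k{\gamma JT_yh}=-\delta^2\ip k{\gamma Jh}-4\delta^2\ip\kappa{\gamma^2\varphi_h}. \]
The right side is $O(\delta)$. Indeed $\|\gamma k\|\leq\delta^{-1}\||z|^{-1}k\|$, the section $\varphi_h$ is bounded, and $\|\gamma^{3/2}\|_{L^2}=O(\delta^{-1})$.
By (a), $\||z|^{-1}JT_yh\|^2=t_y(h)$ is finite. Letting $\delta\to0$, we get
\begin{equation}\label{eq:vanish}
\ip{|z|^{-1}k}{|z|^{-1}Jh'}=0
\end{equation}
for all $h'$ in the range of $T_y$.
By the spectral theorem, this range is dense in $\{h':g_y(h')<\infty\}$ for the norm $g_y^{1/2}$.
So (a) extends \eqref{eq:vanish} to every $h'$ with $g_y(h')<\infty$.

For a fixed $h'\in H$, \eqref{eq:vanish} therefore holds for almost every $y$.
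It says that the Newtonian potential of the complex measure $\rho\mapsto\ip k{\rho Jh'}$ vanishes. Hence this measure is zero.
Now \eqref{eq:first} gives
\[ \ip\kappa{e(\partial\rho)e_j^*\varphi_h}=0 \qquad\text{for all } j,\ h\in\cD,\ \rho\in C_c^\infty(\RR^4). \]
Define $\Phi\in L^2(\RR^4;\End S)$ by $\tr(m\Phi(x))=\ip{\kappa(x)}{m\varphi_h(x)}$ for $m\in\End S$.
The last equation reads $\sum_i(\partial_i\Phi)e_i=0$. So $\Phi$ is harmonic and square integrable, and $\Phi=0$.
Letting $h$ run through a countable dense set, we see that for almost every $x$ both components of $\kappa(x)\in S\otimes E_x$ are orthogonal to $b(S\otimes H)$.
By \eqref{eq:EV}, $\kappa=0$. By \eqref{eq:EV} applied to $\hat M$, $k=0$.
\end{proof}

\section{Main theorems: the Nahm transform and the relation with Weyl algebras}\label{sec:main}

Let $K$ be a unitary representation of $\Lambda$.
We denote by $\Ind K$ the space of functions $f:\RR^4\to K$ with $f(y+\lambda)=u_\lambda f(y)$ which are square integrable modulo $\Lambda$.
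If $M$ is a $\Lambda$-module, then $\Ind H$ carries the module
\[ \Ind M=\int^\oplus_{\RR^4/\Lambda}(M-y)\,dy . \]
The translations $f\mapsto f(\cdot+a)$ make it an $\RR^4$-module, with position operator $x=-i\partial/\partial y$.
We have $\cW(\Ind M)=\Ind\cW(M)$, and $E_0(\Ind M)$ consists of those $f\in\Ind\cW(M)$ with $f(y)\in E_y(M)$ almost everywhere.
In other words, $E_0(\Ind M)$ is the space of $L^2$ sections of the Nahm bundle $E$ over $\RR^4/\Lambda$.

\begin{teo}\label{teo:nahm}
Let $M$ be a $\Lambda$-module. There is a unique module $\cN(M)$ on the Hilbert space $E_0(\Ind M)$ whose Green forms are
\begin{equation}\label{eq:nahm}
g_p(f)=\big\||x-p|^{-1}f\big\|^2,\qquad p\in\RR^4 .
\end{equation}
Multiplication by $e^{ip\cdot y}$, for $p\in\Lambda^\perp$, makes it a pure $\Lambda^\perp$-module, and $\Ind\cN(M)\simeq\hat M$.
If $M$ is pure, then $\cN(\cN(M))\simeq M$ as $\Lambda$-modules.
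\end{teo}

We call $\cN(M)$ the \emph{Nahm transform} of $M$.
It respects isomorphisms and direct sums, so Theorem \ref{teo:A} follows, and irreducible pure modules correspond to irreducible pure modules.
We postpone the proof to the end of the section and first draw a consequence for $\Lambda=0$, where $\cN(M)=\hat M$.

\begin{coro}\label{coro:bounded}
The map $M\mapsto\hat M$ is a bijection from the unitary equivalence classes of bounded $*$-representations of $\SD$ without commutative summands
to the isomorphism classes of $\RR^4$-modules with bounded position operator.
\end{coro}
\begin{proof}
For a bounded representation, $\cV=0$ and $A_y$ is invertible for large $y$. So $E_y=0$ for large $y$, and $x$ is bounded on $\cE$.

Conversely, consider an $\RR^4$-module with bounded position operator.
It is pure, because on its flat part $X$ and $x$ satisfy the Weyl relations.
By Theorem \ref{teo:nahm} it is isomorphic to $\hat M$ for a pure module $M$, unique up to isomorphism.
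Since $e^{ip\cdot x}[\chi]=[e^{ip\cdot x}\chi]$, the operator $x$ is bounded on $\cK$ too.
By Theorem \ref{teo:rec}(a), $g_0$ is bounded below, so $T$ and the $X_j$ are bounded.
For large $y$ the operator $A_y$ is then invertible, so the projection $E_y\to\cV$ is bijective.
But $E_y=0$ for almost all large $y$. Hence $\cV=0$, and the commutators $[X_i,X_j]$ satisfy \eqref{eq:sd}.
\end{proof}

In particular, every pair $(\nabla,U)$ as in Example \ref{ej:modules}(iii) on a bounded open set defines a bounded representation of $\SD$.
The connection need not be self-dual. The representations of \cite{Li} correspond to $U=0$.

We turn to Theorem \ref{teo:B}. Let $\theta$ be invertible.
Let $\cF$ be the Schr\"odinger representation of the relations $[\xi_i,\xi_j]=i\theta_{ij}$, and let $\cF^\infty$ be its space of Schwartz vectors.
The coordinates of noncommutative $\RR^4$ are the operators $\eta_j=-\sum_k(\theta^{-1})_{jk}\xi_k$. They satisfy
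\[ [\eta_j,\xi_k]=-i\delta_{jk},\qquad [\eta_i,\eta_j]=-i(\theta^{-1})_{ij}. \]
An \emph{ADHM datum} consists of a finite dimensional Hilbert space $V$, a Hilbert space $W$, Hermitian operators $B_j$ on $V$
and a linear map $Q:S\otimes V\to W$ such that
\begin{equation}\label{eq:adhm}
\sum_{i<j}e_i^*e_j\otimes\big([B_i,B_j]-i(\theta^{-1})_{ij}\big)+Q^*Q\ \in\ 1\otimes\End V .
\end{equation}
Written in terms of $B_1+iB_2$, $B_3+iB_4$ and the two components of $Q$, these are the deformed ADHM equations.
Let $\cC\subset((S\otimes V)\oplus W)\otimes\cF$ be the orthogonal complement of the range of
\begin{equation}\label{eq:monad}
w\mapsto\Big(\sum_je_j\otimes(B_j+\eta_j)w,\ Qw\Big),\qquad w\in S\otimes V\otimes\cF^\infty .
\end{equation}
The instanton of Nekrasov and Schwarz \cite{NS} is the compression of $\xi_1,\dots,\xi_4$ to $\cC$.
The orthogonal complement in $W$ of the range of $Q$ contributes only copies of the vacuum $\cF$.

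\begin{teo}\label{teo:ns}
Let $Y_1,\dots,Y_4$ be symmetric operators on a dense invariant domain $\cD_0\subset\cH$ which satisfy the hypotheses of Theorem \ref{teo:B}.
There are an ADHM datum, canonically attached to them, and a unitary operator $\iota:\cH\to\cC$ such that
$\iota\cD_0\subset\Dom|\xi_j|^{1/2}$ and, in the sense of forms,
\[ \ip{h'}{Y_jh}=\ip{\iota h'}{\xi_j\iota h},\qquad h,h'\in\cD_0 . \]
The $Y_j$ are essentially self-adjoint, and the datum determines their closures up to simultaneous unitary equivalence.
\end{teo}
\begin{proof}
\emph{Step 1. The module.}
Let $\bar\cF$ be the conjugate of $\cF$, so that $[\bar\xi_i,\bar\xi_j]=-i\theta_{ij}$. On $H=\cH\otimes\bar\cF$ put
\[ X_j=Y_j\otimes1-1\otimes\bar\xi_j , \]
with domain $\cD_0\otimes\bar\cF^\infty$. Then $[X_i,X_j]=F_{ij}\otimes1$, and Example \ref{ej:modules}(i) gives a module $M$ with zero source.
Let $u_a$ be the Weyl operators on $\bar\cF$, normalized by $\bar\xi_ju_a=u_a(\bar\xi_j-a_j)$.
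They form an irreducible projective representation of $\RR^4$, and $u_a$ is an isomorphism from $M+a$ onto $M$.
We put $V=E_0(M)=\ker A_0^*$, so that $E_y=u_yV$.

The operator $N=1+\sum Y_j^2+\sum\bar\xi_j^2$ is essentially self-adjoint on $\cD_0\otimes\bar\cF^\infty$.
Let $G$ be a symmetric linear combination of the $Y_j$ and the $\bar\xi_j$, with matrix coefficients.
Since their commutators are bounded,
\[ \|Gh\|\leq C\|N^{1/2}h\|,\qquad |\ip h{[G,N]h}|\leq C\|N^{1/2}h\|^2 . \]
By Nelson's commutator theorem \cite[Thm.~X.37]{RS}, these bounds imply that $G$ is essentially self-adjoint.
This applies to $Y_j$, to $X_j$, and to the Dirac operator with off-diagonal entries $A_0$ and $\sum e_j^*\otimes X_j$.
Hence $A_0^*$ is the closure of $\sum e_j^*\otimes X_j$. It follows that $\Dom A_0^*=S\otimes\cD$ and
\begin{equation}\label{eq:weitz}
\|A_0^*w\|^2=t(w)+\ip w{\mathbf Fw},\qquad \mathbf F=\sum_{i<j}e_ie_j^*\otimes F_{ij}.
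\end{equation}
Here $\mathbf F$ is a self-adjoint Hilbert-Schmidt operator on $S\otimes\cH$.
If $h$ lies in the domains of the closures of all the $X_j$, then $S\otimes h\subset\Dom A_0^*$, so $h\in\cD$.
Thus $T_y$ is the form sum of the squares of the self-adjoint operators $X_j-y_j$.

\emph{Step 2. The space $V$ is finite dimensional.}
By the Trotter formula for form sums of finitely many nonnegative self-adjoint operators \cite{KM},
$e^{-sT_y}$ is the strong limit of $(\prod_je^{-s(X_j-y_j)^2/m})^m$.
Write each factor as a Gaussian average of the unitaries $e^{i\sigma(X_j-y_j)}$.
The product becomes $\int_{\RR^4}e^{-i\sigma\cdot y}\Psi(\sigma)\,d\sigma$, where $\Psi$ does not depend on $y$ and $\|\Psi(\sigma)\|\leq(4\pi s)^{-2}$.
We integrate against $e^{-\delta|y|^2}$, whose Fourier transform is positive with integral $(2\pi)^4$.
Letting $m\to\infty$ and then $\delta\to0$, we get
\[ \int e^{-sT_y}\,dy\leq\pi^2s^{-2}. \]
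Now $T_y=u_yTu_y^*$, and the integral over $y$ of the projections onto $u_y^*v$, for a unit vector $v\in\bar\cF$, is a positive constant.
Hence the partial trace of $e^{-sT}$ over $\bar\cF$ is at most $Cs^{-2}$.
For every Hilbert-Schmidt operator $K$ on $S\otimes\cH$ we deduce $\|K1_{[0,\lambda]}(T)\|_2^2\leq C\lambda^2\|K\|_2^2$.
In particular $\ker T=0$, and summing over dyadic intervals gives
\begin{equation}\label{eq:hs}
\|KT^{-1/2}1_{(0,\lambda]}(T)\|_2^2\leq C\lambda\|K\|_2^2 .
\end{equation}

We now use an argument of M. Cwikel \cite{Cw}.
Put $K=|\mathbf F|^{1/2}$ and $K_m=K1_{(2^{m-1},2^m]}(K)$ for $m\in\mathbb Z$. Given $c>0$, split $KT^{-1/2}$ as
\[ \sum_mK_mT^{-1/2}1_{(0,c^24^m]}(T)+\sum_{l\geq0}\sum_mK_mT^{-1/2}1_{(c^24^{m+l},\,c^24^{m+l+1}]}(T). \]
The $K_m$ have orthogonal ranges.
By \eqref{eq:hs}, the squared Hilbert-Schmidt norm of the first sum is at most $Cc^2\sum4^m\|K_m\|_2^2\leq4Cc^2\|\mathbf F\|_2^2$.
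In the second sum, for fixed $l$, the terms have orthogonal ranges and orthogonal initial spaces, and each has norm at most $2^{-l}/c$.
So the second sum has norm at most $2/c$.
As $c$ is arbitrary, $KT^{-1/2}$ extends to a compact operator.

For $w\in V$, \eqref{eq:weitz} gives $\|T^{1/2}w\|\leq\|Kw\|$.
So this compact operator is bounded below on $T^{1/2}V$. Since $\ker T=0$, we conclude that $\dim V<\infty$.

\emph{Step 3. The datum.}
Assume first that $M$ is pure, and let $\tau_a$ be the automorphism of $\hat M$ induced by $u_a$.
The operators $e^{ip\cdot x}\tau_a$ form a strongly continuous projective representation of $\RR^8$ with nondegenerate commutator form.
An irreducible model for it is $\cF\otimes\bar\cF$, with $x_j=\xi_j-\bar\xi_j$ and $\tau_a=1\otimes u_a$.
By the Stone-von Neumann theorem and the equality $E_y=u_yV$,
\[ \cE=V\otimes\cF\otimes\bar\cF,\qquad \cK=\big((S\otimes V)\oplus W\big)\otimes\cF\otimes\bar\cF \]
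for some Hilbert space $W$. Let $\cS$ be the space of Schwartz vectors of $\cF\otimes\bar\cF$.

The group acts strongly continuously on $\cQ$, with polynomial growth.
Integrating it against Schwartz functions on $\RR^8$, we obtain operators which preserve $\cQ$ and map it into $V\otimes\cS$.
They include an approximate identity, and all the rank one operators $v\ip{v'}\cdot$ with $v,v'\in\cS$.
Since $\cQ$ is dense and $V$ is finite dimensional, $V\otimes\cS$ is contained in $\cQ$ and is a core for $q$.

On this core, the operators $-i\nabla_j-\eta_j$ and $\chi\mapsto[\chi]$ commute with the group, hence with those rank one operators.
They are therefore of the form $B_j\otimes1$ and $Q\otimes1$, with $B_j$ Hermitian and $Q:S\otimes V\to W$ surjective.
So the operator $\alpha_0$ of $\hat M$ is \eqref{eq:monad} tensored with the identity of $\bar\cF$.
The identity $\|\alpha_0\chi\|^2=q(\chi)$ shows that $\alpha_0^*\alpha_0$ commutes with $\End S$, which gives \eqref{eq:adhm}.
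Moreover $E_0(\hat M)=\cC\otimes\bar\cF$.

By Theorem \ref{teo:rec}, $J:\cH\otimes\bar\cF\to\cC\otimes\bar\cF$ is unitary and commutes with every $u_a$. Hence $J=\iota\otimes1$.

In general, the flat part of $M$ is invariant under the $u_a$. By Lemma \ref{lema:flat} it does not contribute to $V$.
The Stone-von Neumann theorem, applied to the operators $e^{ip\cdot X}u_a$, identifies it with $W_0\otimes\cF\otimes\bar\cF$, with $X_j=\xi_j-\bar\xi_j$.
We add $W_0$ to $W$ and extend $J$ by this identification. Properties (a) and (b) of Theorem \ref{teo:rec} remain true.

\emph{Step 4. Conclusion.}
Apply (b) to $h\otimes v$ and $h'\otimes v$, where $v\in\bar\cF^\infty$ is a unit vector.
The operators $\xi_j$ and $\bar\xi_j$ commute and $|\xi_j|\leq|x_j|+|\bar\xi_j|$, so $\iota h\in\Dom|\xi_j|^{1/2}$.
Cancelling the term $\ip{h'}h\ip v{\bar\xi_jv}$ on both sides gives the formula of the theorem.
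Finally, by (a), the datum determines the module $M$ together with the operators $u_a$.
An isomorphism which commutes with the $u_a$ acts on the factor $\cH$ alone.
It intertwines the closures of the $X_j$, and hence those of the $Y_j$.
\end{proof}

It remains to establish the duality for an arbitrary subgroup.

\begin{proof}[Proof of Theorem \ref{teo:nahm}]
Put $H'=E_0(\Ind M)$, and let $v_p$, for $p\in\Lambda^\perp$, be multiplication by $e^{ip\cdot y}$ on $\Ind\cW$. It preserves $H'$.
Consider the Bloch-Floquet transform
\[ (Zf)(p)(y)=\int_\Lambda e^{ip\cdot(y+\lambda)}u_\lambda^{-1}f(y+\lambda)\,d\lambda . \]
For fixed $y$ this is a Fourier transform on $\Lambda$.
With suitable Haar measures, $Z$ is therefore unitary from $L^2(\RR^4;\cW)$ onto the space induced from the representation $v$ of $\Lambda^\perp$ on $\Ind\cW$.
Since $u_\lambda E_y=E_{y+\lambda}$, it maps $\cE$ onto $\Ind H'$. Direct substitution gives
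\begin{equation}\label{eq:zak}
\begin{gathered}
Z(e^{ia\cdot y}f)(p)=(Zf)(p+a),\qquad Z(\tau_\lambda f)(p)=e^{i\lambda\cdot p}(Zf)(p),\\
Z(-i\partial_jf)(p)=(x_j-p_j)(Zf)(p),
\end{gathered}
\end{equation}
where $\tau_\lambda f=u_\lambda f(\cdot-\lambda)$.

We transport $\hat M$ to $\Ind H'$ by $Z$.
The $\tau_\lambda$ are automorphisms of $\hat M$, and by \eqref{eq:zak} they generate $L^\infty(\RR^4/\Lambda^\perp)$.
Let $\hat T$ be the operator of $q$.
Then $\hat T$ and the bounded operators $C_j=-i\nabla_j(1+\hat T)^{-1/2}$ are decomposable.
The axioms of a module say that $(1+\hat T)^{-1/2}C_j$ is self-adjoint and that
\[ \Big(\sum e_j\otimes C_j\Big)^*\Big(\sum e_j\otimes C_j\Big)\leq\hat T(1+\hat T)^{-1}. \]
They therefore hold in almost every fibre.
We obtain a measurable family of modules $M'_p$ on $H'$, for $p\in\RR^4$, with $M'_{p+p'}=v_{p'}M'_pv_{p'}^{-1}$ when $p'\in\Lambda^\perp$.

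Since $\hat M$ is an $\RR^4$-module, the first identity of \eqref{eq:zak} gives $M'_p=M'_{p+a}+a$ for each $a$ and almost every $p$.
By Fubini's theorem, $M'_p+p$ equals a fixed module $M'$ for almost every $p$.
Then $(M',v)$ is a $\Lambda^\perp$-module, and $Z$ is an isomorphism of $\RR^4$-modules from $\hat M$ onto $\Ind M'$.

By Proposition \ref{prop:hat} and the last identity of \eqref{eq:zak}, the Green forms $g'_p$ of $M'$ satisfy
\[ \int_{\RR^4/\Lambda^\perp}g'_p(f(p))\,dp=\int_{\RR^4/\Lambda^\perp}\big\||x-p|^{-1}f(p)\big\|^2dp,\qquad f\in\Ind H' . \]
Take $f$ constant on a bounded measurable subset of a cross-section of $\RR^4/\Lambda^\perp$ and zero on the rest of it.
This gives \eqref{eq:nahm} for almost every $p$. Both sides are superharmonic, so it holds for every $p$.
Thus $\cN(M)=M'$ exists. It is unique because a module is determined by its Green forms.

Suppose now that $M$ is pure.
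Applying what we have proved to $M'$, we see that $\cN(M')$ is the module on $E_0(\Ind M')\simeq E_0(\hat M)$
whose Green forms are $k\mapsto\||x-y|^{-1}k\|^2$.
By \eqref{eq:zak}, the group $\Lambda$ acts on it by the $\tau_\lambda$.
Parts (a) and (c) of Theorem \ref{teo:rec} say precisely that $J$ is an isomorphism of $\Lambda$-modules from $M$ onto $\cN(M')$.

Finally, flat modules have zero transform by Lemma \ref{lema:flat}. To prove that $M'$ is pure, we may therefore assume that $M$ is pure.
If $M''$ is the pure part of $M'$, then $M\simeq\cN(M')=\cN(M'')$.
Hence $M'\simeq\cN(\cN(M''))\simeq M''$ is pure.
\end{proof}

\begin{rem}
These results have two limits.
First, Theorem \ref{teo:nahm} inverts the transform without boundary conditions, but it does not say which modules correspond to a prescribed behaviour at infinity.
That description is part of the theorems of \cite{Hi,Moc}. Here it is carried out only for finite action on noncommutative $\RR^4$, in Theorem \ref{teo:ns}.
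Second, everything rests on the fact that $\alpha_y^*\alpha_y$ commutes with the quaternions.
The method says nothing about the representations of $\YM(4)$ which are not self-dual, nor about those of $\YM(3)$.
\end{rem}

\end{document}
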